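\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{Permanent pinning of interfaces for the 1D Swift--Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Swift--Hohenberg equation on a one-dimensional torus as the gradient flow of a second order phase transition energy with a small parameter $\e$. Hayrapetyan and Rinaldi proved that, when the coefficient $q$ of the destabilizing term is small, the interfaces of well prepared data barely move for an exponentially long time. We show that for analytic potentials, including the classical quartic, this remains true for all time: every trajectory of bounded energy has total $L^2$ length $O(\sqrt\e)$. No preparation of the data and no nondegeneracy of the interfaces is assumed, and $q$ ranges over the whole interval in which the energy is coercive and the tails oscillate. For all $C^5$ potentials we extend their energy lower bound to the same interval and compute the exact leading interaction term.
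\end{abstract}

\section{Introduction, Motivation and Main Results}

The fourth order equation
\begin{equation}\label{PDE}
u_t=-W'(u)-2\e^2q\,u_{xx}-2\e^4u_{xxxx},\qquad u(\cdot,0)=u_0,\qquad x\in\T:=\R/\mathbb Z,
\end{equation}
is a rescaled form of the convection model of Swift and Hohenberg \cite{SH}. Here $W$ is an even double-well potential with wells at $\pm1$. The choice $W(s)=\frac14(s^2-1)^2$ gives the classical cubic equation for $q>0$ and the extended Fisher--Kolmogorov equation for $q<0$. Up to a time scale, \eqref{PDE} is the $L^2$ gradient flow of
\[
E_\e(u):=\int_\T\Big(\frac1\e W(u)-\e q\,u_x^2+\e^3u_{xx}^2\Big)dx .
\]
A function of bounded energy is close to $\pm1$ outside layers of total width $O(\e)$. We ask how far these layers can move.

\subsection{The Allen--Cahn Equation and Higher Order Models}

The layers of the Allen--Cahn equation attract each other at an exponentially small speed and eventually annihilate \cite{CP,FH}. Bronsard and Kohn \cite{BK} deduced slow motion from a lower bound on the energy. Grant \cite{Grant} made their bound exponential, and Bellettini, Nayam and Novaga \cite{BNN} found the exact expansion of the energy. The method was carried to higher order functionals in \cite{KVW}.

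For small $q>0$ the $\Gamma$-limit of $E_\e$ was found in \cite{CDFL,CSZ}; see \cite{BGK} for higher orders. The work closest to ours is that of Hayrapetyan and Rinaldi \cite{HR}. For small $q>0$, their Theorem 1.1 gives
\begin{equation}\label{lower}
E_\e(w)\ge Nm_1-C\sum_{k=1}^Ne^{-\gamma d_k/\e}
\end{equation}
when $w$ has $N$ zeros whose consecutive distances $d_k$ are bounded below independently of $\e$. The constants $m_1$ and $\gamma$ are recalled below. Their Theorem 1.3 concerns data that are $\delta$-close in $L^1$ to a step function with $N$ jumps at distance at least $d$, and whose energy is at most $Nm_1+1/h(\e)$. It states that the solution stays $L^1$-close to the datum up to the time
\begin{equation}\label{Teps}
T_\e=\delta^2\min\{h(\e),e^{\gamma(d-4\delta)/\e}\}.
\end{equation}

Unlike Allen--Cahn layers, the layers of \eqref{PDE} have oscillating tails, and formal arguments predict that they lock \cite{CER}. Many stable multi-layer equilibria are known to exist \cite{KKV,BV}. Near superpositions of distant, spectrally nondegenerate structures, equations of this type can be reduced to ordinary differential equations \cite{Ei,ZM}. These results do not bound the total displacement of a general solution. On unbounded domains, relaxation and convergence have been studied for second order gradient flows, for instance in \cite{Risler,Restrepo}.

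\subsection{Statement of Main Results}

Let $W$ satisfy the hypotheses \eqref{hyp} of \cite{HR}, write $\T_L:=\R/L\mathbb Z$, and set
\[
q_s:=\sqrt{2W''(1)},\qquad
q_c:=\inf\Big\{\frac{\int_{\T_L}(W(u)+u''^2)}{\int_{\T_L}u'^2}:\ L>0,\ u\in H^2(\T_L)\text{ nonconstant}\Big\}.
\]
Then $0<q_c\le q_s$ (see Section \ref{sec:coer}). Except in Remark \ref{sharp}, we assume
\begin{equation}\label{range}
-q_s<q<q_c .
\end{equation}
The roots of $2z^4+2qz^2+W''(1)$ are then $\pm\la$ and $\pm\bar\la$, where
\[
\la=\gamma+i\omega,\qquad \gamma=\tfrac12\sqrt{q_s-q},\qquad \omega=\tfrac12\sqrt{q_s+q}.
\]
Let $m_1$ be the infimum of $\int_\R(W(U)-qU'^2+U''^2)$ over functions of finite energy with $U(\pm\infty)=\pm1$. Let $\K$ be the set of minimizers with $U(0)=0$. We will see that $\K$ is nonempty and compact, and that each $U\in\K$ satisfies
\[
U(x)=1+\re\big(a(U)e^{-\la x}\big)+o(e^{-\gamma x})\quad\text{as }x\to+\infty,
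\]
where $a:\K\to\C\setminus\{0\}$ is continuous. Put
\[
\V(c,\ell):=-8\gamma\omega\,\im\big(\la\,c\,e^{-\la\ell}\big).
\]

\begin{thm}\label{thm1}
Assume \eqref{hyp} and \eqref{range}. Let $x_1,\dots,x_N$ divide $\T$ into consecutive arcs $(x_k,x_{k+1})$ of lengths $d_k$, with indices taken modulo $N$.

\textup{(a)} Inequality \eqref{lower} holds for every $\e>0$ and every $w\in H^2(\T)$ vanishing at $x_1,\dots,x_N$, with $C$ depending only on $W$ and $q$.

\textup{(b)} If $N$ is even and fixed, then, as $\min_kd_k/\e\to\infty$,
\[
\inf_{w(x_1)=\dots=w(x_N)=0}E_\e(w)=Nm_1+\min_{U_1,\dots,U_N\in\K}\sum_{k=1}^N\V\Big(a(U_k)a(U_{k+1}),\frac{d_k}\e\Big)+o\Big(\sum_{k=1}^Ne^{-\gamma d_k/\e}\Big).
\]
\end{thm}

Part (b) is the analogue of the leading term in \cite{BNN}. Taking all the $d_k$ equal and all the $U_k$ equal shows that the exponent $\gamma$ in (a) is optimal. The function $\V$ oscillates in $\ell$, and this is the source of our main result.

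\begin{thm}\label{thm2}
Assume \eqref{hyp} and \eqref{range}, and let $W$ be real analytic. For every $M>0$ there are $\e_0,C>0$ such that, if $0<\e<\e_0$ and $u_0\in H^2(\T)$ satisfies $E_\e(u_0)\le M$, then the solution of \eqref{PDE} satisfies
\begin{equation}\label{length}
\int_0^\infty\|u_t(t)\|_{L^2(\T)}\,dt\le C\sqrt\e .
\end{equation}
In particular $u(t)$ converges to a stationary solution, and for all $t\ge0$
\begin{equation}\label{pinned}
\|u(t)-u_0\|_{L^1(\T)}\le C\sqrt\e,\qquad\big|\{x:\ u(x,t)u_0(x)\le0\}\big|\le C\e .
\end{equation}
\end{thm}

Thus \eqref{Teps} can be replaced by $T_\e=\infty$. The datum need not have nearly minimal energy, and its layers may be arbitrarily close to each other. The rate in \eqref{length} is optimal, as $u_0\equiv1+\sqrt\e$ shows.

\begin{corollary}\label{line}
Let $W$ and $q$ be as in Theorem \ref{thm2}. Consider \eqref{PDE} on $\R$ with $\e=1$ and a datum of finite energy. The $L^2(\R)$ length of the trajectory is bounded in terms of that energy, and $\|u(t)-u_\infty\|_{L^2(\R)}\to0$ for a stationary solution $u_\infty$.
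\end{corollary}

\begin{rem}[The range of $q$]\label{sharp}
If $q>q_c$, there is a nonstationary $\ell$-periodic function $P$ with negative energy per period. For $\e=1/(j\ell)$ and $u_0=P(\cdot/\e)$, the energy tends to $-\infty$ as $j\to\infty$, while $\|u(t)-u_0\|_{L^2}$ does not depend on $j$. So \eqref{length} fails. Creating a zero in one period shows that \eqref{lower} fails too.

For the quartic potential and $q\le-q_s=-2$, van den Berg \cite{vdB} proved that every nonconstant periodic equilibrium is odd about its zeros. All equilibria on $\T$ then have mean $0$ or $\pm1$, so \eqref{length} fails for data of mean $\frac12$. For this potential the range \eqref{range} is therefore optimal, except possibly for the endpoint $q_c$.
\end{rem}

\begin{rem}
We do not know whether Theorem \ref{thm2} holds for every $C^5$ potential. Without analyticity we obtain only the exponential slow motion that the argument of \cite[Section 3]{HR} yields from Theorem \ref{thm1}(a). The constants in Theorem \ref{thm2} come from compactness and are not explicit.
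\end{rem}

\subsection{Outline of the Proof}

As in \cite{HR}, we use a normal form of the stationary equation at the wells. It gives the energy and the Hamiltonian of the solution that joins two layers (Lemma \ref{gap}), and Theorem \ref{thm1} follows.

For Theorem \ref{thm2} we argue by contradiction and parametrize long trajectories by arclength. There are three ingredients.

First, the stationary solutions of finite energy are countable up to translation (Proposition \ref{count}), so in the limit the layers can only translate. This replaces the usual nondegeneracy hypothesis. It uses the spiralling near a saddle-focus \cite{Dev}, and is related to the variational nonintegrability arguments of \cite{BS,BN}.

Second, the distances between layers change by a bounded amount (Lemma \ref{confine}). The force between layers is the Hamiltonian, as in \cite{BOS}, and the distances obey a discrete forward-backward diffusion. We adapt the entropy inequalities known for such diffusions \cite{NP,Plot}.

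Third, a trajectory whose layers keep their relative positions has bounded length (Proposition \ref{window}). Moser's normal form places the reduced energies, for all distances at once, in a single analytic family. The talweg argument of Kurdyka and D'Acunto \cite{Kur,DK} then gives a uniform bound.

\section{Preliminaries and Assumptions}

Throughout we assume that, for some $c_W>0$,
\begin{equation}\label{hyp}
W\in C^5(\R),\qquad W(-s)=W(s),\qquad W(1)=0,\qquad W(s)\ge c_W(|s|-1)^2 .
\end{equation}
We rescale $x$ by $\e$ and work on $\T_L$ with $L=1/\e$. Define
\begin{align*}
E(u;I)&:=\int_I\big(W(u)-qu'^2+u''^2\big),& F(u;I)&:=\int_I\big(W(u)+u'^2+u''^2\big),\\
G(u)&:=2u''''+2qu''+W'(u),& H(u)&:=2u'u'''-u''^2+qu'^2+W(u).
\end{align*}
We omit $I$ when it is the whole domain. Then $E_\e$ becomes $E$, equation \eqref{PDE} becomes $u_t=-G(u)$, and
\begin{equation}\label{Hprime}
H(u)'=G(u)\,u' .
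\end{equation}
\emph{Finite energy} means $F(u)<\infty$. On intervals of length at least one, a bound on $F$ bounds $\|u\|_{C^1}$ and $\|W'(u)\|_{L^2}$. If $F$ is small, then $(u,u')$ is uniformly close to one of the points $(\pm1,0)$; if also $G(u)=0$, then $u''$ and $u'''$ are uniformly small.

\subsection{Coercivity and Optimal Profiles}\label{sec:coer}

The interpolation inequality \cite[Lemma 3.1]{CSZ} gives $c>0$ such that $c\int_Iu'^2\le\int_I(W(u)+u''^2)$ whenever $1\le|I|\le2$. Every periodic function has a period larger than $1$, so $q_c>0$. Testing with $1+\delta\cos kx$, letting $\delta\to0$ and optimizing in $k$ gives $q_c\le q_s$.

\begin{lemma}\label{coer}
There is $c_*>0$ such that $E(u)\ge c_*F(u)$ for every $u$ of finite energy on any $\T_L$ or on $\R$. If $u$ has finite energy on an interval $I$, and $(u,u')$ is within $\delta\le1$ of $\{(\pm1,0)\}$ at each finite endpoint, then $E(u;I)\ge c_*F(u;I)-C\delta^2$.
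\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $\theta q_c>q$. On $\T_L$ we have $E(u)\ge(1-\theta)\int(W(u)+u''^2)+(\theta q_c-q)\int u'^2$. On $\R$, approximate $u$ by functions that are constant near $\pm\infty$, and make these periodic by even reflection. For the last claim, continue $u$ past each finite endpoint to the nearby well, at cost $O(\delta^2)$.
\end{proof}

\begin{lemma}\label{split}
Let $u_n$ be defined on $\R$, or on $\T_{L_n}$ with $L_n\to\infty$, and let $F(u_n)$ be finite and $E(u_n)$ bounded. Let $p^n_1,\dots,p^n_N$ be points whose mutual distances tend to infinity, and let $\Omega_n^A$ be the complement of $\bigcup_k(p^n_k-A,p^n_k+A)$. Along a subsequence, $u_n(p^n_k+\cdot)\to U_k$ in $C^1_{\rm loc}$, each $U_k$ has finite energy, and
\[
\sum_kE(U_k)+c_*\lim_{A\to\infty}\limsup_nF(u_n;\Omega^A_n)\le\limsup_nE(u_n).
\]
\end{lemma}

\begin{proof}
Since $F(u_n)$ is bounded, we may assume weak convergence in $H^2_{\rm loc}$ and strong convergence in $C^1_{\rm loc}$. Use lower semicontinuity on the intervals $(p^n_k-A,p^n_k+A)$, and Lemma \ref{coer} on the components of $\Omega^A_n$. Then let $A\to\infty$, noting that $(|U_k|,U_k')\to(1,0)$ at infinity.
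\end{proof}

\begin{lemma}\label{profile}
If $u$ has finite energy on $\R$ and $u(0)=0$, then $E(u)\ge m_1$, with equality only if $u\in\pm\K$. Each $U\in\K$ is odd, has a single zero, and is determined by $U'(0)>0$. The set $\K$ is nonempty and compact in $C^1_{\rm loc}$, and $\sup_{U\in\K}F(U;\{|x|>A\})\to0$ as $A\to\infty$.
\end{lemma}

\begin{proof}
The odd extension of either half of $u$ is, up to sign, a competitor for $m_1$. So each half has energy at least $m_1/2$. If $E(u)=m_1$, both extensions are minimizers up to sign, and hence solve $G=0$ with $H\equiv0$. At the origin each of them satisfies
\[
v=v''=0,\qquad 2v'v'''+qv'^2+W(0)=0 .
\]
Thus $v'(0)\ne0$, and $v'(0)$ determines $v$. The two extensions have the same slope, so they coincide. Hence $u$ is odd and belongs to $\pm\K$. A minimizer with two zeros would be odd about both, and so periodic, which is impossible. The last sentence follows by applying Lemma \ref{split} to minimizing sequences that vanish at $0$.
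\end{proof}

\subsection{The Euler--Lagrange Equation}

Write $G(v)=0$ as a first order system for $X=(v-1,v',v'',v''')$. By Section \ref{sec:nf}, there is a $C^1$ chart $X=\Theta(\xi,\eta)$, defined for $\xi,\eta\in\C$ with $|\xi|,|\eta|<\rho_0$, such that $\Theta(0)=0$,
\begin{equation}\label{DTheta}
D\Theta(0)(\xi,\eta)=\re\big(\xi\,(1,-\la,\la^2,-\la^3)+\eta\,(1,\la,\la^2,\la^3)\big),
\end{equation}
and the system becomes
\begin{equation}\label{NF}
\xi'=-\Lambda(\xi\eta)\,\xi,\qquad\eta'=\Lambda(\xi\eta)\,\eta,\qquad\Lambda(0)=\la .
\end{equation}
Under \eqref{hyp} alone we take $\Lambda\equiv\la$. If $W$ is analytic, we take $\Theta$ and $\Lambda$ real analytic, with $\re\Lambda\ge\gamma/2$ and $\im\Lambda\ge\omega/2$. The product $\xi\eta$ is constant along orbits in the chart. Near the well $-1$ we apply everything to $-v$.

A \emph{connection} is a nonconstant solution of $G(U)=0$ on $\R$ with finite energy. It has $\eta=0$ near $+\infty$ and $\xi=0$ near $-\infty$. Therefore
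\[
|U(x)|=1+\re\big(a_\pm(U)e^{\mp\la x}\big)+o(e^{-\gamma|x|})\quad\text{as }x\to\pm\infty,\qquad a_\pm(U)\ne0 .
\]
For $U\in\K$ we have $a_+(U)=a_-(U)=a(U)$. No connection stays in the chart for all $x$. By Lemma \ref{coer}, there is thus $c_0>0$ with $E(U)\ge c_0$ for every connection.

Let $\pi X:=(v-1,v')$. Since $\omega\ne0$, the maps $a\mapsto\pi\Theta(a,0)$ and $b\mapsto\pi\Theta(0,b)$ are local diffeomorphisms at $0$. Call their inverses $\hat a$ and $\hat b$. Let $S_+(\alpha)$ be the energy on $(0,\infty)$ of the solution $\Theta(\hat a(\alpha)e^{-\la x},0)$, and $S_-(\beta)$ the energy on $(-\infty,0)$ of $\Theta(0,\hat b(\beta)e^{\la x})$.

Let $U$ be a connection, and let $\alpha$ and $\beta$ be the values of $(|U|-1,|U|')$ at $A$ and $-A$. For large $A$,
\begin{equation}\label{tails}
\begin{aligned}
S_+(\alpha)&=E(U;(A,\infty)),&\hat a(\alpha)&=a_+(U)e^{-\la A},\\
S_-(\beta)&=E(U;(-\infty,-A)),\qquad&\hat b(\beta)&=a_-(U)e^{-\la A}.
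\end{aligned}
\end{equation}
By Lemma \ref{profile}, a single $A$ works for all $U\in\K$. In particular $a$ is continuous on $\K$.

\begin{lemma}\label{gap}
There are $\rho\in(0,\frac12)$, $\ell_0\ge1$ and $C$ with the following properties. For $\ell\ge\ell_0$ and $|\alpha|,|\beta|\le\rho$, there is a solution $v$ of $G(v)=0$ on $[0,\ell]$ with $\pi X(0)=\alpha$ and $\pi X(\ell)=\beta$ such that:
\begin{enumerate}
\item[\rm(i)] $|X(x)|\le C(|\alpha|+|\beta|)\big(e^{-\gamma x}+e^{-\gamma(\ell-x)}\big)$.
\item[\rm(ii)] If $u\in v+H^2_0(0,\ell)$ and $|u-1|\le\rho$, then $E(u)\ge E(v)$. If also $u\in H^4$, then
\begin{equation}\label{approx}
\|u-v\|_{H^4}\le C\|G(u)\|_{L^2},\qquad|E(u)-E(v)|\le C\|G(u)\|_{L^2}^2 .
\end{equation}
\item[\rm(iii)] With $c=\hat a(\alpha)\hat b(\beta)$, and uniformly in $\alpha,\beta$ as $\ell\to\infty$,
\[
H(v)=\partial_\ell\V(c,\ell)+o(e^{-\gamma\ell}),\qquad E(v)=S_+(\alpha)+S_-(\beta)+\V(c,\ell)+o(e^{-\gamma\ell}).
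\]
\item[\rm(iv)] If $W$ is analytic, then $E(v)=S(\alpha,\beta,\mu(\ell))$, where $\mu(\ell):=(e^{-\la\ell},\ell e^{-\la\ell})\in\C^2$ and $S$ is real analytic near a set $\{|\alpha|,|\beta|\le\rho,\ |\mu|\le\mu_0\}$ with $\mu_0\ge\sup_{\ell\ge\ell_0}|\mu(\ell)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: construction.} For small $a,b\in\C$ we look for a solution of \eqref{NF} of the form
\[
\xi=ae^{-(\la+\nu/\ell)x},\qquad\eta=be^{-(\la+\nu/\ell)(\ell-x)} .
\]
Write $\Lambda(I)=\la+\Lambda_1(I)I+\Lambda_2(I)\bar I$ with $\Lambda_1,\Lambda_2$ real analytic. With $(\mu_1,\mu_2)=\mu(\ell)$, the condition on $\nu$ is
\[
\nu=\Lambda_1(I)\,ab\mu_2e^{-\nu}+\Lambda_2(I)\,\overline{ab\mu_2e^{-\nu}},\qquad I=ab\mu_1e^{-\nu}.
\]
Regard $\mu\in\C^2$ as a free small parameter. The implicit function theorem gives an analytic solution $\nu(a,b,\mu)=O(|\mu_2|)$. The endpoint values are
\[
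X(0)=\Theta(a,b\mu_1e^{-\nu}),\qquad X(\ell)=\Theta(a\mu_1e^{-\nu},b).
\]
At $\mu=0$ the equations $\pi X(0)=\alpha$, $\pi X(\ell)=\beta$ are solved by $a=\hat a(\alpha)$, $b=\hat b(\beta)$. A second use of the implicit function theorem gives $(a,b)$, and hence $X(0)$ and $X(\ell)$, as $C^1$ functions of $(\alpha,\beta,\mu)$ near $0$. They vanish for $\alpha=\beta=0$, and they are analytic if $W$ is. This proves (i).

{\bf Step 2: proof of (ii).} Since $q<q_s$, we have $2k^4-2qk^2+W''(1)\ge c(1+k^4)$ for real $k$. By Plancherel's theorem,
\[
\int\big(2\phi''^2-2q\phi'^2+V\phi^2\big)\ge c\|\phi\|_{H^2}^2\qquad\text{for }\phi\in H^2_0(0,\ell),
\]
provided $\|V-W''(1)\|_\infty$ is small. Take $\phi=u-v$ and $\rho$ small. By Taylor's formula, $2(E(u)-E(v))$ is a quadratic form of this type. Also $G(u)=2\phi''''+2q\phi''+V\phi$ with $V$ of this type. Testing with $\phi$ bounds $\|\phi\|_{H^2}$. The equation and interpolation then bound $\phi''''$ and $\phi'''$.

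{\bf Step 3: proof of (iii) and (iv).} The first variation formula reads
\begin{equation}\label{firstvar}
dE(v)=\big(-2v'''-2qv',\,2v''\big)(\ell)\cdot d\beta-\big(-2v'''-2qv',\,2v''\big)(0)\cdot d\alpha+H(v)\,d\ell .
\end{equation}
Let $H_2$ be the quadratic part of $H$ at $X=0$. Using $W''(1)=-2\la^4-2q\la^2$ and $2\la^2+q=4i\gamma\omega$, one finds
\[
H_2\big(D\Theta(0)(\xi,\eta)\big)=-2\re\big(\la^2(2\la^2+q)\,\xi\eta\big)=8\gamma\omega\im(\la^2\xi\eta).
\]
Evaluate the constant $H(v)$ at $x=\ell/2$. There $\xi$ and $\eta$ are $O(e^{-\gamma\ell/2})$, and $\xi\eta=(c+o(1))e^{-\la\ell}$. This gives the first formula in (iii). By (i), $E(v)\to S_+(\alpha)+S_-(\beta)$ as $\ell\to\infty$. Integrating $\partial_\ell E(v)=H(v)$ over $(\ell,\infty)$ gives the second formula.

If $W$ is analytic, \eqref{firstvar} and Step 1 express $\nabla_{\alpha,\beta}E(v)$ as an analytic function of $(\alpha,\beta,\mu)$. Since $E(v)=0$ for $\alpha=\beta=0$, integration along rays gives (iv).
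\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We start with (b), in rescaled variables. Consider a sequence of configurations, indexed by $n$, with $\ell_k:=d_k/\e\to\infty$, and put $\kappa:=\sum_ke^{-\gamma\ell_k}$. It is enough to prove the formula along a subsequence. Fix a large $A$. Call the intervals $[x_k-A,x_k+A]$ \emph{windows} and the intervals between them \emph{gaps}. Note that $\V(ce^{-2\la A},\ell-2A)=\V(c,\ell)$.

Given $U_k\in\K$, let $w=(-1)^kU_k(\cdot-x_k)$ on the $k$-th window. Fill the gaps with the solutions of Lemma \ref{gap}, with the appropriate signs. This is consistent because $N$ is even. By Lemma \ref{gap}(iii) and \eqref{tails},
\[
E(w)=Nm_1+\sum_k\V\big(a(U_k)a(U_{k+1}),\ell_k\big)+o(\kappa),
\]
uniformly in the choice of the $U_k$. This is the upper bound.

Now let $w_n$ be admissible and within $o(\kappa)$ of the infimum. Then $\limsup E(w_n)\le Nm_1$. By Lemmas \ref{split} and \ref{profile}, along a subsequence $w_n(x_k+\cdot)\to\pm U_k$ with $U_k\in\K$, and $\lim_A\limsup_nF(w_n;\Omega_n^A)=0$. After enlarging $A$, Lemma \ref{gap} applies to $|w_n|$ on every gap. Let $\alpha_k,\beta_k$ be its boundary data on the $k$-th gap. Parts (ii) and (iii) give
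\[
E(w_n)\ge\sum_k\Big[S_-(\beta_{k-1})+E\big(w_n;(x_k-A,x_k+A)\big)+S_+(\alpha_k)\Big]+\sum_k\V\big(\hat a(\alpha_k)\hat b(\beta_k),\ell_k-2A\big)+o(\kappa).
\]
Each bracket is the energy of a function on $\R$ that has a zero, so it is at least $m_1$. By \eqref{tails}, $\hat a(\alpha_k)\hat b(\beta_k)\to a(U_k)a(U_{k+1})e^{-2\la A}$. This gives the lower bound.

For (a), let $u\in H^2(0,\ell)$ vanish at both ends. Its odd extension lies in $H^2(\T_{2\ell})$ and has twice its energy. Hence $E(u)\ge0$ by Lemma \ref{coer}. By (b) with $N=2$, also $E(u)\ge m_1-Ce^{-\gamma\ell}$ for large $\ell$. After increasing $C$, this holds for all $\ell>0$. Summing over the $N$ arcs proves (a).
\end{proof}

\section{Pinning Dynamics: Proof of Theorem \ref{thm2}}

In this section $W$ is analytic. Let $L\ge1$ and $u_0\in H^2(\T_L)$ with $E(u_0)\le M$. By standard semilinear theory \cite{Henry} and Lemma \ref{coer}, the equation $u_t=-G(u)$ has a unique global solution, which is smooth for $t>0$. Put
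\[
r(t):=\|u_t(t)\|_{L^2}=\|G(u(t))\|_{L^2}.
\]
Then $\frac d{dt}E(u)=-r^2$, and $F(u(t))\le M/c_*$. Differentiating the equation in $t$ and testing with $u_t$ gives $(r^2)'\le Cr^2$. Hence
\begin{equation}\label{smooth}
\int_0^\infty r^2\,dt\le M,\qquad r(t)^2\le C\int_{t-1}^tr^2\,ds\quad\text{for }t\ge1,
\end{equation}
with $C$ independent of $L$. Moreover, once $r$ vanishes it stays zero. In the rescaled variables, \eqref{length} says that $\int_0^\infty r\,dt\le C$ for all large $L$.

\subsection{Rigidity of Connections}

\begin{prop}\label{count}
Up to translation, there are only countably many connections.
\end{prop}

\begin{proof}
By symmetry it suffices to consider connections with $U(-\infty)=1$. Put $\rho_1=\rho_0/2$. For $\theta\in S^1$, let $U_\theta$ be the maximal solution with $X(0)=\Theta(0,\rho_1e^{i\theta})$. Each such connection is a translate of exactly one $U_\theta$.

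For $T\in\mathbb N$ and $s=\pm1$, consider the open set of those $\theta$ for which $sU_\theta$ lies in the chart at $x=T$. On this set the coordinate $\eta$ at $x=T$ is an analytic function $\eta_{T,s}(\theta)$. Let $B_{T,s}$ be its zero set. Then $U_\theta$ is a connection exactly when $\theta\in\bigcup B_{T,s}$. Each point of $B_{T,s}$ is either isolated or interior. It therefore suffices to show that the open set $\mathcal O:=\bigcup\operatorname{int}B_{T,s}$ is empty.

Suppose that it is not. On $\mathcal O$ the limit $U_\theta(+\infty)$ is locally constant. So is $E(U_\theta)$, because $\partial_\theta U_\theta$ decays exponentially and $G(U_\theta)=0$. Let $e_*:=\inf_{\mathcal O}E(U_\theta)$, and choose a component $J$ of $\mathcal O$ on which the energy is $e<e_*+c_0$.

{\bf Step 1: $J=S^1$.} Otherwise $J$ has an endpoint $\theta_0\notin\mathcal O$. The solution $U_{\theta_0}$ is a limit of connections of energy $e$, so it is a connection. Thus $\theta_0$ is an isolated zero of some $\eta_{T,s}$. Let $\theta\to\theta_0$ from one side, within $J$. By analyticity, $\arg\eta_{T,s}(\theta)$ has a limit. By \eqref{NF}, the orbit $sU_\theta$ reaches $|\eta|=\rho_1$ at $x=T+x(\theta)$, where
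\[
x(\theta)=\frac{\log(\rho_1/|\eta_{T,s}(\theta)|)}{\re\Lambda}\to\infty .
\]
At that point $\xi\to0$, while $\arg\eta=\arg\eta_{T,s}(\theta)+x(\theta)\im\Lambda$ is continuous in $\theta$ and tends to $+\infty$. So for every $\vartheta\in S^1$ there are $\theta_j\to\theta_0$ in $J$ such that $sU_{\theta_j}(T+x(\theta_j)+\cdot)\to U_\vartheta$. Lemma \ref{split} shows that $U_\vartheta$ is a connection, with
\[
E(U_\vartheta)\le e-E(U_{\theta_0})\le e-c_0<e_* .
\]
For $\vartheta\in\mathcal O$ this contradicts the definition of $e_*$.

{\bf Step 2.} All the $U_\theta$ now have the same energy and the same limit at $+\infty$. Since $\K\ne\emptyset$, one of them is a translate of an element of $-\K$, and hence all of them are. By Lemma \ref{profile}, each $U_\theta$ has a single zero, this zero is simple, and the slope there determines $\theta$. The slope is thus a continuous injective map from $S^1$ to $\R$, which is impossible.
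\end{proof}

\begin{corollary}\label{rigid}
Let $V(\sigma)$, $\sigma\ge0$, be solutions of $G=0$ on $\R$ of finite energy, with $\|V(\sigma)-V(\sigma')\|_{L^2}\le|\sigma-\sigma'|$. Then $V(\sigma)=V(0)(\cdot-y(\sigma))$ for a Lipschitz function $y$ with $y(0)=0$.
\end{corollary}

\begin{proof}
Put $U=V(0)$. The function $\sigma\mapsto\inf_y\|V(\sigma)-U(\cdot-y)\|_{L^2}$ is continuous and takes countably many values, so it vanishes identically. If $U$ is constant we are done. Otherwise $\|U(\cdot-y)-U\|_{L^2}\ge c\min\{|y|,1\}$. Hence the infimum is attained at a unique $y(\sigma)$, and $y$ is Lipschitz.
\end{proof}

\subsection{Length of Confined Trajectories}

\begin{prop}\label{window}
Given $M,A>0$ and $N\ge1$, there is $C$ with the following property. Let $\Omega\subset\T_L$ be the complement of $N$ disjoint open arcs of length $2A$, and let its $N$ components have lengths $\ell_k\ge\ell_0$. Let $u$ be a solution with $E(u_0)\le M$, and let $J\subset(0,\infty)$ be an interval on which $r\le1$. Suppose that for each $t\in J$ some translate of $u(t)$ satisfies $|(|u|-1,u')|\le\rho$ on $\Omega$. Then $\int_Jr\,dt\le C$.
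\end{prop}

\begin{proof}
{\bf Step 1: short intervals.} We have $|u|,|u'|\le K=K(M)$. Divide each of the $N$ arcs into intervals of a small length $\tau$, depending only on $K$ and $A$. On such an interval, prescribe $(v,v')$ in $(-2K,2K)^2$ at both ends, and let $P$ be the cubic with these data. Then $|P|\le3K$ and $|P''|\le C\tau^{-2}$.

With clamped boundary conditions, $(2\partial^4+2q\partial^2)^{-1}$ has norm $O(\tau^4)$ on $C^0$. Hence
\[
\phi\mapsto-(2\partial^4+2q\partial^2)^{-1}\big(2qP''+W'(P+\phi)\big)
\]
is a contraction of the unit ball of $C^0$. Its fixed point gives a solution $v=P+\phi$ of $G(v)=0$, which is analytic in the data by the implicit function theorem. For small $\tau$, Poincar\'e's inequality makes the quadratic forms in Step 2 of Lemma \ref{gap} coercive. So \eqref{approx} holds for every $u\in H^4$ with the same data and $|u|\le K$.

{\bf Step 2: reduction.} Let $z$ list the values of $(u,u')$ at all the division points. Let $Z$ be the compact semialgebraic set on which all entries lie in $[-K,K]$ and, at the two ends of each component of $\Omega$, the data are within $\rho$ of a common point $(\pm1,0)$. For $z\in Z$, glue the solutions of Step 1 and of Lemma \ref{gap} into a function $\bar u\in H^2(\T_L)$. By Lemma \ref{gap}(iv),
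\[
E(\bar u)=\Phi(z,\mu),\qquad\mu=(\mu(\ell_1),\dots,\mu(\ell_N))\in Y,
\]
where $Y$ is a product of closed balls and $\Phi$ is analytic near $Z\times Y$. Neither $\Phi$, $Z$ nor $Y$ depends on the lengths $\ell_k$.

Fix $t\in J$, and let $z\in Z$ be the data of the translate in the hypothesis. By \eqref{firstvar}, the components of $\nabla_z\Phi$ are, up to sign, the jumps of $2\bar u''$ and $2\bar u'''$ at the division points. The function $u$ has no such jumps. Therefore \eqref{approx} gives
\[
|\nabla_z\Phi(z,\mu)|\le Cr(t),\qquad|E(u(t))-\Phi(z,\mu)|\le Cr(t)^2 .
\]

{\bf Step 3: conclusion.} Set $\Psi(z,\zeta,\mu):=\Phi(z,\mu)+\zeta_1^2-\zeta_2^2$, with $\zeta$ in a large closed disc. By Step 2 we can choose $|\zeta|\le Cr(t)$ such that
\[
\Psi(z,\zeta,\mu)=E(u(t)),\qquad|\nabla_{z,\zeta}\Psi(z,\zeta,\mu)|\le Cr(t).
\]
With the notation of Lemma \ref{talweg}, $\varphi_\mu(E(u(t)))\le Cr(t)$. Since $r^2=-\frac d{dt}E(u)$, that lemma gives
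\[
\int_Jr\,dt=\int_{J\cap\{r>0\}}\frac{-\frac d{dt}E(u)}{r}\,dt\le C\int\frac{de}{\varphi_\mu(e)}\le C .\qedhere
\]
\end{proof}

\subsection{Confinement of the Interfaces}

In the next lemma indices are taken modulo $N$. In the application, $y_k$ is the displacement of the $k$-th layer, and $H^n_k$ is the force between the layers $k$ and $k+1$.

\begin{lemma}\label{confine}
Let $Q_k>0$, and let $f_k(g)=B_ke^{-\gamma g}\cos(\omega g+\phi_k)$ with $B_k>0$. Let $\ell^n_k$ be real sequences such that every difference $\ell^n_k-\ell^n_j$ converges in $[-\infty,\infty]$. There is $C_*$ such that the following holds for every $R>0$.

Let $y_k$ be Lipschitz on $[0,R]$ with $y_k(0)=0$, and put $g_k:=y_{k+1}-y_k$. Suppose that continuous functions $H^n_k$ and $r_n>0$ on $[0,R]$ satisfy
\begin{align}
e^{\gamma\ell^n_k}H^n_k&\to f_k(g_k)&&\text{uniformly,}\label{force}\\
(H^n_k-H^n_{k-1})/r_n&\rightharpoonup Q_k\,y_k'&&\text{weakly$^*$ in }L^\infty(0,R).\label{motion}
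\end{align}
Then $|g_k|\le C_*$ on $[0,R]$ for all $k$.
\end{lemma}

\begin{proof}
Fix $\kappa\in\{\pm1\}$ and a sequence $\tau_n$ for which all the limits $D_k:=\lim(\ell^n_k-\tau_n)\in[-\infty,\infty]$ exist. Define
\[
s_k(g):=\begin{cases}
-\kappa&\text{if }D_k=+\infty,\\
\sgn\big(e^{-\gamma D_k}f_k(g)-\kappa\big)&\text{if }D_k\in\R,\\
\sgn f_k(g)&\text{if }D_k=-\infty .
\end{cases}
\]
Each $s_k$ has a discrete zero set.

{\bf Step 1: $\sum_ks_k(g_k)\,g_k'\le0$ almost everywhere.} Let $h_k$ be the weak$^*$ limit of $(H^n_k-H^n_N)/r_n$, so that $Q_ky_k'=h_k-h_{k-1}$. Consider the open set on which $s_i(g_i)=1$ and $s_j(g_j)=-1$. On its compact subsets, \eqref{force} gives
\[
H^n_i>\kappa e^{-\gamma\tau_n}>H^n_j\qquad\text{for large }n .
\]
Hence $h_i\ge h_j$ almost everywhere on that set. Also $g_k'=0$ almost everywhere on $\{s_k(g_k)=0\}$.

At almost every point we can therefore choose $h\in\R$ such that $h_k\ge h$ whenever $s_k(g_k)=1$, and $h_k\le h$ whenever $s_k(g_k)=-1$. Put $t_k:=s_k(g_k)$ if this is nonzero, and $t_k:=\sgn(h_k-h)$ otherwise. Then $h_i>h_j$ implies $t_i\ge t_j$. Summation by parts gives
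\[
\sum_ks_k(g_k)g_k'=\sum_kt_k\,(y_{k+1}'-y_k')=-\sum_k\frac{(t_k-t_{k-1})(h_k-h_{k-1})}{Q_k}\le0 .
\]

{\bf Step 2.} Integrating, we get $\sum_k\int_0^{g_k}s_k(g)\,dg\le0$ on $[0,R]$. Since $\sgn f_k$ is periodic with mean zero, we have, uniformly in $g\in\R$,
\[
\int_0^gs_k=\begin{cases}
-\kappa g&\text{if }D_k=+\infty,\\
-\kappa g^++O(1)&\text{if }D_k\in\R,\\
O(1)&\text{if }D_k=-\infty .
\end{cases}
\]
Indeed, if $D_k\in\R$, then $s_k=-\kappa$ for large positive $g$. For $g<0$, the function $s_k$ differs from $\sgn f_k$ only where $|\cos(\omega g+\phi_k)|\le Ce^{\gamma g}$, and this set has finite measure. Using both values of $\kappa$, we obtain
\begin{equation}\label{conserved}
\Big|\sum_{D_k\in\R}g_k^++\sum_{D_k=+\infty}g_k\Big|\le C,
\end{equation}
with $C$ independent of $R$.

Fix $j$. Apply \eqref{conserved} first with $\tau_n=\ell^n_j$. Then apply it with $\tau_n=\ell^n_j+b_n$, where $b_n\to\infty$ so slowly that the set $\{k:D_k=+\infty\}$ does not change. In the second case no $D_k$ is finite. Subtracting the two estimates gives $g_j^+\le C$. Since $\sum_jg_j=0$, the lemma follows.
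\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that \eqref{length} fails for some $M$. Then there are $L_n\to\infty$ and solutions on $\T_{L_n}$, with initial energy at most $M$, such that $\int_0^\infty r\,dt>n(n+\sqrt M)$.

{\bf Step 1: a long and slow piece.} Take $n$ consecutive time intervals, each carrying length $n+\sqrt M$. On one of them $\int r^2\le M/n$. Remove its first unit of time, which carries length at most $\sqrt M$. By \eqref{smooth}, $0<r^2\le C/n$ on what remains. Parametrizing by arclength, we obtain $w_n(\sigma)$, $0\le\sigma\le n$, with
\[
\partial_\sigma w_n=-G(w_n)/r_n,\qquad r_n:=\|G(w_n)\|_{L^2}\to0\ \text{ uniformly},\qquad E(w_n)\le M .
\]
The functions $w_n$ are bounded, $w_n'$ is bounded in $H^3$, and $w_n$ is $1$-Lipschitz in $\sigma$ with values in $L^2$. By interpolation, $w_n$ is equicontinuous in $\sigma$ with values in $C^3$.

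So for any points $x_n$, a subsequence of $w_n(\sigma,x_n+\cdot)$ converges in $C^3_{\rm loc}$, locally uniformly in $\sigma\ge0$. The limit satisfies the hypotheses of Corollary \ref{rigid}. It is therefore either a constant $\pm1$ independent of $\sigma$, or a fixed connection moving by translation.

{\bf Step 2: the layers.} Among all subsequences, choose one with the largest possible number $N$ of points $p^n_1,\dots,p^n_N$ such that their mutual distances tend to infinity and $w_n(0,p^n_k+\cdot)$ converges to a connection $U_k$. By Lemma \ref{split}, $N\le M/c_0$. Order the points cyclically, and let $\ell^n_k\to\infty$ be the length of the arc from $p^n_k$ to $p^n_{k+1}$. Passing to a further subsequence, we may assume that
\begin{equation}\label{conv}
w_n(\sigma,p^n_k+\cdot)\to U_k(\cdot-y_k(\sigma)),
\end{equation}
with $y_k$ Lipschitz and $y_k(0)=0$. We may also assume that $e^{-i\omega\ell^n_k}\to\zeta_k$, and that all the differences $\ell^n_k-\ell^n_j$ converge in $[-\infty,\infty]$.

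Fix $A$ so large that \eqref{tails} holds for every $U_k$ and $|(|U_k|-1,U_k')|\le\rho/2$ for $|x|\ge A$. We claim that for every $R$, all large $n$ and all $\sigma\le R$,
\begin{equation}\label{outside}
|(|w_n|-1,w_n')|\le\rho\quad\text{outside the arcs }|x-p^n_k-y_k(\sigma)|<A .
\end{equation}
Suppose that this fails at $(\sigma_n,x_n)$ along a subsequence. By \eqref{conv}, the distance from $x_n$ to every $p^n_k$ tends to infinity. The limit of Step 1 at $x_n$ is then nonconstant for some $\sigma$, and so also for $\sigma=0$. This contradicts the maximality of $N$.

If $N=0$, then \eqref{outside} and Proposition \ref{window}, with one arbitrary arc, already give a contradiction for large $R$. So let $N\ge1$.

{\bf Step 3: the law of motion.} Fix $R$ and put $g_k=y_{k+1}-y_k$. The $k$-th gap between the arcs in \eqref{outside} has length $\ell^n_k+g_k-2A$. On it, let $v^n_k$ be the solution of Lemma \ref{gap}, with the appropriate sign, that has the same boundary data as $w_n(\sigma)$. Put $H^n_k(\sigma):=H(v^n_k)$. By Lemma \ref{gap}(iii), \eqref{tails} and \eqref{conv}, condition \eqref{force} holds with
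\[
f_k(g)=8\gamma\omega\im\big(\la^2a_+(U_k)\,a_-(U_{k+1})\,\zeta_k\,e^{-\la g}\big).
\]
This has the form required in Lemma \ref{confine}, because $a_\pm(U_k)\ne0$.

Let $\bar p^n_k=p^n_k+\ell^n_k/2$ and $I^n_k=(\bar p^n_{k-1},\bar p^n_k)$. At $\bar p^n_k$, the values of $v^n_k$ and its first three derivatives tend to a well, by Lemma \ref{gap}(i). The gradient of $H$ vanishes at the wells. Hence \eqref{approx} gives $H(w_n)(\bar p^n_k)=H^n_k+o(r_n)$. By \eqref{Hprime},
\[
\frac{H^n_k-H^n_{k-1}}{r_n}=-\int_{I^n_k}\partial_\sigma w_n\,w_n'\,dx+o(1),
\]
uniformly on $[0,R]$.

Translate by $p^n_k$ and extend both factors by zero outside $I^n_k$. Lemma \ref{gap}(i) and \eqref{approx} make the tails of $w_n'$ uniformly small in $L^2$. With \eqref{conv}, this gives $w_n'\to U_k'(\cdot-y_k)$ in $L^2(\R)$, uniformly on $[0,R]$. The other factor has $L^2$ norm at most one. By \eqref{conv} it converges to $-y_k'\,U_k'(\cdot-y_k)$ in distributions, and so weakly$^*$ in $L^\infty(0,R;L^2(\R))$. Thus \eqref{motion} holds with $Q_k=\|U_k'\|_{L^2}^2$.

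{\bf Step 4: contradiction.} Lemma \ref{confine} gives $|y_k-y_1|\le NC_*$ on $[0,R]$, with $C_*$ independent of $R$. Translate $w_n(\sigma)$ by $y_1(\sigma)$. By \eqref{outside}, for large $n$ the hypotheses of Proposition \ref{window} hold on the piece $0\le\sigma\le R$, with the arcs $|x-p^n_k|<A+NC_*$. This piece has length $R$. Hence $R\le C$ with $C$ independent of $R$, which is absurd. This proves \eqref{length}.

Finite length implies that $u(t)$ converges in $L^2$, and the limit is stationary because $r\to0$. The first bound in \eqref{pinned} follows from \eqref{length} by H\"older's inequality. For the second, note that $uu_0\le0$ implies $|u|\le|u-u_0|$, and hence
\[
1\le2(u-u_0)^2+2(|u|-1)^2 .
\]
The integral of the right-hand side over $\T$ is $O(\e)$, by \eqref{length} and Lemma \ref{coer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{line}]
Cut off $u_0$ to its limiting values outside $[-n,n]$, and make it periodic by even reflection at $\pm(n+1)$. The resulting data have energy $2E(u_0)+o(1)$ per period, so the corresponding solutions $u_n$ are uniformly bounded. Duhamel's formula and Gronwall's lemma, in the norm $\sup_xe^{-|x|}|\cdot|$, show that $u_n$ converges locally uniformly to the unique bounded solution $u$ with datum $u_0$. By Fatou's lemma and the rescaled form of \eqref{length},
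\[
\sum_i\|u(t_{i+1})-u(t_i)\|_{L^2(\R)}\le C
\]
for all $0\le t_1<t_2<\cdots$. Hence $u(t)-u_0$ converges in $L^2(\R)$. Since $\int_t^{t+1}G(u)\,ds=u(t)-u(t+1)\to0$, the limit $u_\infty$ is stationary.
\end{proof}

\section{Appendix}

\subsection{Normal Forms at the Wells}\label{sec:nf}

The system for $X$ is of class $C^4$, and its eigenvalues at $0$ are $\pm\la$ and $\pm\bar\la$. It is Hamiltonian, with coordinates $(v-1,v')$, momenta $(-2v'''-2qv',2v'')$ and Hamiltonian $-H$. We use two published results.

\emph{$C^1$ linearization} \cite{Bel}. A $C^4$ vector field is $C^1$ conjugate to its linear part near a hyperbolic equilibrium if the eigenvalues satisfy $\re\la_i\ne\re\la_j+\re\la_k$ whenever $\re\la_j<0<\re\la_k$. Here the condition reads $\pm\gamma\ne0$. This gives \eqref{NF} with $\Lambda\equiv\la$. The same chart is obtained in the appendix of \cite{HR}.

\emph{Moser's normal form} \cite{Moser,Russ}. Consider a real analytic Hamiltonian with two degrees of freedom, and an equilibrium with eigenvalues $\pm\gamma\pm i\omega$, where $\gamma\omega\ne0$. Near it there are real analytic symplectic coordinates in which the Hamiltonian equals $h(I_1,I_2)$, with $h$ analytic and
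\[
I_1=p_1q_1+p_2q_2,\qquad I_2=p_1q_2-p_2q_1 .
\]
Set $\xi=p_1-ip_2$ and $\eta=q_1+iq_2$. Then $\xi\eta=I_1+iI_2$, and Hamilton's equations are \eqref{NF} with $\Lambda=\partial_1h-i\partial_2h$.

In both cases \eqref{DTheta} is achieved by multiplying $\xi$ and $\eta$ by complex constants.

\subsection{A Uniform Talweg Estimate}

The following lemma goes back to \cite{Kur,DK}. We include the proof to make the uniformity in the parameter explicit.

\begin{lemma}\label{talweg}
Let $Z$ and $Y$ be compact semialgebraic sets, and let $\Psi$ be real analytic near $Z\times Y$. For $\mu\in Y$ and $e\in\Psi(Z,\mu)$, put
\[
\varphi_\mu(e):=\min\{|\nabla_z\Psi(z,\mu)|:\ z\in Z,\ \Psi(z,\mu)=e\}.
\]
Then $\sup_{\mu\in Y}\int_{\Psi(Z,\mu)}de/\varphi_\mu(e)<\infty$.
\end{lemma}

\begin{proof}
All these objects are definable in the o-minimal structure of globally subanalytic sets \cite{vdDM}. By definable choice, there is a definable minimizer $z(e,\mu)$. By $C^1$ cell decomposition, there is $m$ independent of $\mu$ such that $\Psi(Z,\mu)$ is a union of at most $m$ points and $m$ open intervals, and on each of these intervals every coordinate of $z(\cdot,\mu)$ is $C^1$ and monotone. As $Z$ is bounded, $\int|\partial_ez|\,de\le C$ uniformly in $\mu$. Differentiating $\Psi(z(e,\mu),\mu)=e$ gives $1\le\varphi_\mu(e)\,|\partial_ez|$, and the claim follows.
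\end{proof}

\end{document}
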